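\documentclass{amsart}
\usepackage[utf8]{inputenc}\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\re{Re}

\title[The Gray--Vanhecke problem in dimension four]{Pointwise constant
non-negative holomorphic sectional curvature forces a closed almost K\"ahler
4-manifold to be K\"ahler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed almost K\"ahler $4$-manifold whose Riemannian
holomorphic sectional curvature is pointwise constant and non-negative is a
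complex space form. For closed almost K\"ahler $4$-manifolds this solves the
non-negative case of a classification problem of Gray and Vanhecke. We also
show that constant negative holomorphic sectional curvature of the Hermitian
connection forces $4\sigma>\chi$, and forces integrability if the scalar
curvature is constant. The proofs combine Bochner formulas, weighted by powers
of the norm of the Nijenhuis tensor, with an integrability condition for the
differential Bianchi identity.
\end{abstract}

\maketitle

\section{Introduction}

Which curvature conditions make a closed almost K\"ahler manifold K\"ahler?
Goldberg \cite{Gol} conjectured that the Einstein condition does, and Sekigawa
\cite{Sek} proved this for $4$-manifolds of non-negative scalar curvature.
Constant sectional curvature suffices in dimension four by Blair \cite{Bla},
but this condition excludes every non-flat K\"ahler surface.

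The condition that singles out the complex space forms among K\"ahler manifolds
is constant holomorphic sectional curvature. After Gray \cite{Gra} had treated
the nearly K\"ahler case, Gray and Vanhecke \cite{GV} asked in 1979 for a
classification in the other classes of almost Hermitian manifolds, and whether
pointwise constancy implies global constancy. For closed Hermitian surfaces see
\cite{ADM}. In the almost K\"ahler class the problem has stayed open even for
closed $4$-manifolds. Sato obtained partial results \cite{Sat1} and a
non-compact, non-K\"ahler example of pointwise constant curvature \cite{Sat2}.

Lejmi and Upmeier \cite{LU} replaced the Levi-Civita connection by the canonical
Hermitian connection, and solved the resulting problem for closed $4$-manifolds
of non-negative curvature (for Lie groups see \cite{LV}). Their hypothesis makes
$c_1\cdot[F]$ positive unless the metric is K\"ahler, and Seiberg--Witten theory
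then determines the manifold. The original Riemannian hypothesis gives no sign
to $c_1\cdot[F]$ or to the scalar curvature. So their argument does not apply to
it, and neither does Kim's classification \cite{Kim} of self-dual almost
K\"ahler manifolds of non-negative Yamabe type.

Here we solve the original problem for closed almost K\"ahler $4$-manifolds of
non-negative curvature, assuming only pointwise constancy. We do not obtain a
classification in negative curvature. For the negative Hermitian case, which was
left open in \cite{LU}, we prove a topological obstruction and an integrability
criterion.

\subsection{Overview of results}

Let $(M,g,J,F)$ be a connected almost K\"ahler $4$-manifold with Levi-Civita
connection $D^g$. Its Hermitian connection is
\[
\nabla=D^g+A,\qquad A_X=-\tfrac12J(D^g_XJ).
\]
We write $H^g$ and $H^\nabla$ for the holomorphic sectional curvatures of $D^g$
and $\nabla$. Thus $H^g$ is the usual sectional curvature on $J$-invariant
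planes. As in \cite{LU}, $|A|^2=\frac12\sum_i\tr(A_{X_i}^TA_{X_i})$ for an
orthonormal basis $(X_i)$.

\begin{theorem}\label{thm:main}
Let $M$ be a closed almost K\"ahler $4$-manifold such that $H^g$ is pointwise
constant, equal to a function $k\geq0$. Then $M$ is K\"ahler and $k$ is constant.
Moreover $M$ is
\begin{description}
\item[($k>0$)] $\C P^2$ with a multiple of the Fubini--Study metric,
\item[($k=0$)] a flat complex torus or a flat hyperelliptic surface.
\end{description}
\end{theorem}

Compactness cannot be dropped. The Ricci-flat, self-dual, strictly almost
K\"ahler metric of Nurowski and Przanowski \cite{NP} has pointwise constant
$H^g=\frac12|A|^2$; compare \cite{Sat2}.

Theorem~\ref{thm:main} comes from an inequality in which $k$ may have any sign.
Let $r''$ denote the $J$-anti-invariant part of the Ricci tensor.

\begin{theorem}\label{thm:ineq}
Let $M$ be a closed almost K\"ahler $4$-manifold such that $H^g$ is pointwise
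constant, equal to a function $k$. Then
\[
\int_M k\,\bigl(|r''|^2+8|A|^4\bigr)\vol\leq0,
\]
with equality if and only if $M$ is K\"ahler.
\end{theorem}

Our result on negative curvature concerns the Hermitian connection. We write
$\chi$ and $\sigma$ for the Euler characteristic and the signature.

\begin{theorem}\label{thm:neg}
Let $M$ be a closed almost K\"ahler $4$-manifold with $H^\nabla$ equal to a
negative constant $k$. Then:
\begin{enumerate}
\item The mean value of $|A|^2$ is at most $\frac8{19}|k|$.
\item $4\sigma>\chi$, or equivalently $c_1^2>\frac{11}4c_2$.
\item If the scalar curvature is constant, then $M$ is K\"ahler.
\end{enumerate}
\end{theorem}

The K\"ahler examples are ball quotients and have $c_1^2=3c_2$. In \cite{LU} one
finds the bound $\sigma\geq0$, and statement (3) under the additional assumption
$5\chi+6\sigma\neq0$.

\subsection{Strategy of proof}

In dimension four the gauge potential $A$ is a $(1,0)$-form $t$ with values in
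the canonical bundle. Either curvature hypothesis determines the $(1,1)$-part of
the Hermitian curvature in terms of $k$ and $t$, and the remaining part is the
$(0,1)$-derivative of $t$. The differential Bianchi identity therefore
prescribes all second $(0,1)$-derivatives of $t$. This system is overdetermined,
and in Section~\ref{sec:bianchi} we compute its integrability condition.

Where $t\neq0$ it defines a line field. In Section~\ref{sec:div} we split the
integrability condition and the Weitzenb\"ock formulas for $t$ along this line
field, and obtain five divergence formulas. In Section~\ref{sec:int} these are
integrated against powers of $|t|$. We also derive there a Bochner formula for
$r''$, in which the gradient of the scalar curvature has a favourable sign. None
of the identities has a sign by itself, but in Section~\ref{sec:proofs} we find
linear combinations that do.

The integral of \eqref{d2} below is a form of Sekigawa's formula \cite{Sek}; see
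also \cite{LU}. The idea of using self-duality in a Weitzenb\"ock formula for
the Ricci tensor is due to Apostolov and Dr\u aghici \cite{AD}, who treated
$J$-invariant Ricci tensors. For the moving frame formalism see \cite{TWY}.

\section{Preliminaries}

\subsection{Conventions}

Let $(e_1,e_2)$ be a local unitary frame of $T^{1,0}M$ with dual frame
$(\theta^1,\theta^2)$, and put $\theta^{12}=\theta^1\wedge\theta^2$. Then
$F=i\theta^\alpha\wedge\bar\theta^\alpha$ and
$\vol=\theta^{12}\wedge\bar\theta^{12}$. Repeated indices are summed, and
$\epsilon_{\alpha\beta}$ is skew with $\epsilon_{12}=1$. Indices after a comma
denote $\nabla$-derivatives, taken from left to right. For a $2\times2$ matrix
$N$ we write $N^*$ for the adjoint and $N^0$ for the trace-free part. The volume
form is omitted from integrals.

For a $(1,0)$-form $Y$ put $\dv Y=\re Y_{\lambda,\bar\lambda}$. The torsion of
$\nabla$ has type $(0,2)$, so $Y_{\lambda,\bar\lambda}\vol$ is a constant
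multiple of $d(Y\wedge F)$. Hence $\int_M\dv Y=0$ when $Y$ has compact support.

\subsection{Gauge potential}

With $\nabla e_\beta=\theta^\alpha_\beta e_\alpha$, the first structure equation
reads
\begin{equation}\label{structure}
d\theta^\alpha=-\theta^\alpha_\beta\wedge\theta^\beta+\bar t_\alpha\,\bar\theta^{12}.
\end{equation}
This defines a tensor $t=t_\alpha\theta^\alpha\otimes\theta^{12}$, which is the
Nijenhuis tensor up to conjugation and a constant factor. We set
\begin{gather*}
x=t_\alpha\bar t_\alpha,\qquad q_{\alpha\bar\beta}=t_\alpha\bar t_\beta,\qquad
\tau_\mu=t_\nu\epsilon_{\nu\mu},\\
K_{\alpha\bar\beta}=t_{\alpha,\bar\beta},\qquad \kappa=\tr K,\qquad B=K^0 .
\end{gather*}
Since $D^g$ is metric and torsion-free, \eqref{structure} gives
\begin{equation}\label{LC}
D^g\bar e_\beta=\nabla\bar e_\beta
-\epsilon_{\alpha\beta}\,\bar t_\gamma\bar\theta^\gamma\otimes e_\alpha .
\end{equation}
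In particular $|A|^2=2x$, and $M$ is K\"ahler exactly when $x\equiv0$.

A frame is \emph{adapted} at a point if $t_1=\sqrt x$ and $t_2=0$ there. Such a
frame exists at every point.

\subsection{Curvature decomposition}

Let $\Omega_{\alpha\bar\beta}=d\theta^\beta_\alpha
+\theta^\beta_\gamma\wedge\theta^\gamma_\alpha$ be the curvature of $\nabla$.
Differentiating \eqref{structure} and sorting by type, we get
\begin{gather}
\Omega_{\alpha\bar\beta}=-K_{\alpha\bar\beta}\,\theta^{12}
+R_{\alpha\bar\beta\lambda\bar\mu}\,\theta^\lambda\wedge\bar\theta^\mu
+K^*_{\alpha\bar\beta}\,\bar\theta^{12},\label{Omega}\\
R_{1\bar\beta2\bar\mu}-R_{2\bar\beta1\bar\mu}=\bar t_\beta\tau_\mu.\label{bianchi1}
\end{gather}
Here $\overline{R_{\alpha\bar\beta\lambda\bar\mu}}=R_{\beta\bar\alpha\mu\bar\lambda}$.
We put $\rho_{\lambda\bar\mu}=R_{\alpha\bar\alpha\lambda\bar\mu}$. Keeping in mind
that $t$, $K$ and $B$ take values in the canonical bundle, the Ricci identities
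are
\begin{align}
t_{\alpha,\lambda\bar\mu}-t_{\alpha,\bar\mu\lambda}
&=R_{\alpha\bar\gamma\lambda\bar\mu}t_\gamma+\rho_{\lambda\bar\mu}t_\alpha,
\label{ricci1}\\
B_{\alpha\bar\beta,\lambda\bar\mu}-B_{\alpha\bar\beta,\bar\mu\lambda}
&=R_{\alpha\bar\gamma\lambda\bar\mu}B_{\gamma\bar\beta}
-B_{\alpha\bar\gamma}R_{\gamma\bar\beta\lambda\bar\mu}
+\rho_{\lambda\bar\mu}B_{\alpha\bar\beta},\label{ricci2}\\
K_{,\bar1\bar2}-K_{,\bar2\bar1}
&=\bar t_\gamma K_{,\gamma}+K^*K-KK^*+\bar\kappa K.\label{ricci3}
\end{align}
The first term on the right of \eqref{ricci3} comes from the torsion. The others
come from the $(0,2)$-part of \eqref{Omega}.

\subsection{Holomorphic sectional curvature}

By \eqref{LC}, the block of the Riemannian curvature that maps $T^{1,0}M$ to
itself is $\Omega_{\alpha\bar\beta}
+\delta_{\alpha\beta}\,q_{\lambda\bar\mu}\theta^\lambda\wedge\bar\theta^\mu$.
For a unit vector $Z=Z^\alpha e_\alpha$ we therefore have
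\begin{equation}\label{HSC}
H^\nabla(Z)=R_{Z\bar ZZ\bar Z},\qquad H^g(Z)=H^\nabla(Z)+|t_\alpha Z^\alpha|^2 .
\end{equation}
Contracting the $(2,0)$-part of this block and using pair symmetry gives
\[
\Ric(e_\alpha,e_\lambda)=-K_{\lambda\bar\gamma}\epsilon_{\gamma\alpha}
-K_{\alpha\bar\gamma}\epsilon_{\gamma\lambda}
=-2B_{\lambda\bar\gamma}\epsilon_{\gamma\alpha}.
\]
With $|B|^2=\tr B^*B$, it follows that
\begin{equation}\label{norms}
|r''|^2+8|A|^4=8\bigl(|B|^2+4x^2\bigr).
\end{equation}

\section{Consequences of the Bianchi identities}\label{sec:bianchi}

The two curvature hypotheses can be treated together. From now on $k$ is a
function on $M$, and we assume one of
\[
H^g=k,\quad\text{in which case }\eta\coloneqq0;\qquad\qquad
H^\nabla=k,\quad\text{in which case }\eta\coloneqq\tfrac12 .
\]
In both cases we put
\begin{equation}\label{S}
S=\tfrac12\bigl(k-(1-\eta)x\bigr).
\end{equation}

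\subsection{The $(1,1)$-part of the curvature}

For $\eta=\frac12$ the next lemma is equivalent to the description in \cite{LU}.

\begin{lemma}\label{lem:R}
The Riemannian scalar curvature is $s_g=12S$, and
\begin{align}
R_{\alpha\bar\beta\lambda\bar\mu}
&=S\bigl(\delta_{\alpha\mu}\delta_{\lambda\beta}
-\tfrac12\delta_{\alpha\beta}\delta_{\lambda\mu}\bigr)
+\eta\,q^0_{\alpha\bar\beta}\delta_{\lambda\mu}
+\tfrac12\delta_{\alpha\beta}\rho_{\lambda\bar\mu},\label{R}\\
\rho_{\lambda\bar\mu}
&=\bigl(3S+(2-\eta)x\bigr)\delta_{\lambda\mu}-2(1-\eta)q_{\lambda\bar\mu}.\label{rho}
\end{align}
\end{lemma}

\begin{proof}
In an adapted frame, the only possibly non-zero components of the tensor defined
by \eqref{R} and \eqref{rho} are
\begin{equation}\label{Rframe}
\begin{gathered}
R_{1\bar11\bar1}=2S+\eta x,\qquad R_{2\bar22\bar2}=2S+(1-\eta)x,\qquad
R_{1\bar12\bar2}=S+x,\\
R_{2\bar21\bar1}=R_{1\bar22\bar1}=R_{2\bar11\bar2}=S.
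\end{gathered}
\end{equation}
This tensor satisfies \eqref{bianchi1}. Its value on $(Z,\bar Z,Z,\bar Z)$ for a
unit vector $Z$ is $k-(1-2\eta)|t_\alpha Z^\alpha|^2$, which is the value
required by \eqref{HSC}. Its difference from the actual curvature is therefore
symmetric in the unbarred and in the barred indices, and vanishes on all
$(Z,\bar Z,Z,\bar Z)$. So the difference is zero. Finally,
$R_{2\bar11\bar2}=s_g/12$ on every almost Hermitian $4$-manifold by
\cite[Lemma~3.1]{LU}.
\end{proof}

\subsection{The integrability condition}

\begin{proposition}\label{prop:bianchi}
We have
\begin{gather}
K_{\alpha\bar\beta,\bar\mu}=\tau_\mu K^*_{\alpha\bar\beta}
+\epsilon_{\gamma\lambda}R_{\alpha\bar\beta\lambda\bar\mu,\gamma},\label{bianchi2}\\
(\bar t_\gamma B)_{,\gamma}+(t_\gamma B^*)_{,\bar\gamma}+K^*K-KK^*
=(S_{,\alpha\bar\beta})^0-\eta\,q^0_{,\gamma\bar\gamma},\label{E0}\\
\dv\bigl(2\bar\kappa\,t_\lambda-\rho_{\lambda\bar\mu,\mu}
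+(\tr\rho)_{,\lambda}\bigr)=0.\label{Etr}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{structure}, the $(2,1)$-part of the covariant exterior derivative of
$\bar\theta^{12}$ is $\tau_\mu\theta^{12}\wedge\bar\theta^\mu$. So
\eqref{bianchi2} is the coefficient of $\theta^{12}\wedge\bar\theta^\mu$ in the
identity $d^\nabla\Omega=0$.

Now apply $\epsilon_{\mu\nu}\nabla_{\bar\nu}$ to \eqref{bianchi2}. The left hand
side is given by \eqref{ricci3}. On the right we use
$\tau_\mu\epsilon_{\mu\nu}=-t_\nu$ and
$\epsilon_{\gamma\lambda}\epsilon_{\mu\nu}
=\delta_{\gamma\mu}\delta_{\lambda\nu}-\delta_{\gamma\nu}\delta_{\lambda\mu}$.
As $\bar t_{\gamma,\gamma}=\bar\kappa$, the result is
\[
\bigl((\bar t_\gamma K)_{,\gamma}+(t_\gamma K^*)_{,\bar\gamma}
+K^*K-KK^*\bigr)_{\alpha\bar\beta}
=R_{\alpha\bar\beta\lambda\bar\gamma,\gamma\bar\lambda}
-R_{\alpha\bar\beta\lambda\bar\lambda,\gamma\bar\gamma}.
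\]
After inserting \eqref{R}, the trace-free part of this equation is \eqref{E0} and
its trace is \eqref{Etr}.
\end{proof}

\section{Divergence formulas}\label{sec:div}

\subsection{Adapted components}

In this section we work on the open set $U=\{x>0\}$. Tensors are first
differentiated covariantly and then evaluated in a frame adapted at the point
considered. We write $[f_1,f_2]$ for the $(1,0)$-form with components
$\sqrt x\,f_1,\sqrt x\,f_2$, and name the first derivatives as follows:
\[
(t_{\alpha,\lambda})=\begin{pmatrix}p&u\\v&z\end{pmatrix},\qquad
\bigl(\overline{K_{\alpha\bar\beta}}\bigr)=\begin{pmatrix}a&w\\y&b\end{pmatrix},
\qquad \partial x=[\xi,\zeta],\qquad \partial S=[\ell_1,\ell_2].
\]
Thus $\xi=p+a$ and $\zeta=u+w$.

\emph{From here on, products of two of these complex components, or of linear
combinations of them, are real inner products.} That is, $ab$ stands for
$\re(a\bar b)$ and $a^2$ for $|a|^2$.

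For the second derivatives we put
\[
h_1=\sqrt x\,\re t_{1,\bar11},\qquad h_2=\sqrt x\,\re t_{1,\bar22},\qquad
h_3=\sqrt x\,\re t_{2,\bar21}.
\]
By \eqref{ricci1} and \eqref{Rframe}, reversing the order of differentiation
replaces $h_j$ by $h_j+C_j$, where
\begin{equation}\label{C}
C_1=x(5S+2\eta x),\qquad C_2=x\bigl(4S+(3-\eta)x\bigr),\qquad C_3=xS .
\end{equation}

\begin{lemma}\label{lem:table}
If $Y=[f_1,f_2]$ is smooth on $U$, then so is $[f_1,0]$, and
\begin{equation}\label{proj}
\dv[f_1,0]=\re Y_{1,\bar1}+bf_1+vf_2 .
\end{equation}
The following forms are smooth on $U$, and
\begin{align*}
\dv[p,u]&=h_1+h_2+C_1+C_2+p^2+u^2+v^2+z^2,\\
\dv[a,w]&=h_1+h_2+a^2+b^2+w^2+y^2,\\
\dv[p,v]&=h_1+h_3+C_1+C_3+p^2+z^2+2uv,\\
\dv[a+b,0]&=h_1+h_3+(a+b)^2,\\
\dv[p,0]&=h_1+C_1+p^2+v^2+pb+uv,\\
\dv[a,0]&=h_1+a^2+y^2+ab+vw.
\end{align*}
\end{lemma}

\begin{proof}
The form $[f_1,0]$ is $\pi_{\lambda\bar\mu}Y_\mu$ for the projection $\pi=q/x$.
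The derivatives of $\pi$ have zero diagonal, while
$\sqrt x\,\pi_{2\bar1,\lambda}=(v,z)$ and $\sqrt x\,\pi_{1\bar2,\lambda}=(y,b)$.
Hence $\sqrt x\,\pi_{\lambda\bar\mu,\bar\lambda}=(\bar b,\bar v)$, which gives
\eqref{proj}.

The first four forms in the list are $\bar t_\alpha t_{\alpha,\lambda}$,
$t_\alpha\overline{K_{\alpha\bar\lambda}}$, $\bar t_\alpha t_{\lambda,\alpha}$ and
$\bar\kappa t_\lambda$, and their divergences follow from the product rule. The
last two lines are \eqref{proj} applied to the first two forms.
\end{proof}

\subsection{Elimination of the second derivatives}

\begin{proposition}\label{prop:div}
On $U$ we have
\begin{align}
\dv[\xi-2a,\,0]
&=\xi^2-2\xi a+\xi b-2ab+v^2+\zeta v-2vw-y^2+C_1,\label{d1}\\
\dv[b,\,\zeta-v-2w]
&=2ab+\zeta^2+v^2+2vw-2\zeta v-2\zeta w-y^2+C_2-C_3,\label{d2}\\
\dv[-b,\,v]
&=z^2-b^2+y^2-v^2-\xi b+\zeta v+C_3,\label{d3}
\end{align}
and moreover
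\begin{multline}\label{d4}
\dv\bigl[a-b-\tfrac12\ell_1+\tfrac\eta2\xi,\ \tfrac12\ell_2+\tfrac\eta2\zeta\bigr]\\
=y^2+w^2+2vw-\ell_1b-\ell_2v+\eta\,(v^2+z^2+y^2+b^2),
\end{multline}
\begin{equation}\label{d5}
\dv\bigl[2a+(4-2\eta)b+(2-\eta)\xi+3\ell_1,\ 2(1-\eta)v+\eta\zeta+3\ell_2\bigr]=0 .
\end{equation}
\end{proposition}

\begin{proof}
The forms in \eqref{d1}, \eqref{d2} and \eqref{d3} are, in this order,
\begin{gather*}
[p,0]-[a,0],\qquad [p,u]-[a,w]-[p,v]+[a+b,0],\\
[p,v]-[a+b,0]-[p,0]+[a,0].
\end{gather*}
Apply Lemma~\ref{lem:table} and substitute $p=\xi-a$, $u=\zeta-w$.

For \eqref{d4} we take the real part of the $(1,\bar1)$-entry of \eqref{E0}. By
Lemma~\ref{lem:table}, the first two terms on the left give
\[
h_1-h_3+a^2-b^2=\dv[a-b,0]-2y^2-2vw,
\]
and the commutator gives $y^2-w^2$. By \eqref{proj}, the entry of
$(S_{,\alpha\bar\beta})^0$ is
\[
\re S_{,1\bar1}-\tfrac12\dv[\ell_1,\ell_2]
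=\tfrac12\dv[\ell_1,-\ell_2]-\ell_1b-\ell_2v .
\]
Since $t_2=0$, we have $q_{2\bar2,\gamma\bar\gamma}=v^2+z^2+y^2+b^2$. So the entry
of $q^0_{,\gamma\bar\gamma}$ is $\frac12\dv[\xi,\zeta]-(v^2+z^2+y^2+b^2)$.
Collecting terms proves \eqref{d4}.

Finally, $\tr\rho=6S+2x$, $\bar\kappa t=[a+b,0]$ and
$q_{\lambda\bar\mu,\mu}=[\xi+b,v]$. Together with \eqref{rho}, this turns
\eqref{Etr} into \eqref{d5}.
\end{proof}

\section{Integral formulas}\label{sec:int}

From now on $M$ is closed. The components $p,u,v,z,a,b,w,y$ of $\nabla t$, and
hence $\xi$ and $\zeta$, are then bounded on $U$. So are $\sqrt x\,\ell_1$ and
$\sqrt x\,\ell_2$.

\subsection{Weights}

The next lemma lets us integrate without knowing anything about the zero set of
$t$.

\begin{lemma}\label{lem:weight}
Let $s>0$ and let $Y=[f_1,f_2]$ be smooth on $U$. Suppose that $x^s\dv Y$ is
bounded and that $x^{s-1/2}|Y|\leq Cx^{c}$ for some $C,c>0$. Then
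\[
\int_Ux^s\bigl(\dv Y+s\,\xi f_1+s\,\zeta f_2\bigr)=0 .
\]
\end{lemma}

\begin{proof}
The integrand is $\dv(x^sY)$, and it is bounded. Let $\varphi$ be a smooth
function that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Then
$\varphi(x/\varepsilon)x^sY$ has compact support in $U$, so its divergence has
integral zero. Since $|dx|\leq C'\sqrt x$, the term containing $\varphi'$ is
$O(\varepsilon^c)$. Let $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{prop:three}
If $H^g=k$, then
\begin{align}
\int_Ux\bigl(2\xi^2-4\xi a+\xi b-2ab+v^2+\zeta v-2vw-y^2\bigr)
+\tfrac52x^2(k-x)&=0,\label{I1}\\
\int_Ux\bigl(2ab+\xi b+2\zeta^2+v^2+2vw-3\zeta v-4\zeta w-y^2\bigr)
+\tfrac32x^2(k+x)&=0,\label{I2}\\
\int_Ux\bigl(\xi a-\xi b-\tfrac12\ell_1\xi-\ell_1b
+w^2+2vw-\ell_2v+\tfrac12\ell_2\zeta+y^2\bigr)&=0.\label{I3}
\end{align}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:weight} with $s=1$ to \eqref{d1}, \eqref{d2} and \eqref{d4},
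whose forms are bounded. For $\eta=0$, equations \eqref{S} and \eqref{C} give
$C_1=\frac52x(k-x)$ and $C_2-C_3=\frac32x(k+x)$.
\end{proof}

\subsection{A Bochner formula for the anti-invariant Ricci tensor}

Put $V_\alpha=B_{\alpha\bar\gamma,\gamma}$. This is a section of the same bundle
as $t$.

\begin{proposition}\label{prop:bochner}
If $H^g=k$, then
\begin{equation}\label{I4}
\int_M\Bigl(|V+xt|^2+\tfrac k2|B|^2-x^3\Bigr)
+\tfrac34\int_{M\setminus U}|\partial S|^2+\int_Ux\,Q_0=0,
\end{equation}
where
\[
Q_0=(a-b)^2+\xi(a-b)-\tfrac12\ell_1(a-b)+\tfrac34\ell_1^2
+\tfrac72w^2+2\zeta w-\ell_2w+\tfrac34\ell_2^2+\tfrac12y^2 .
\]
\end{proposition}

\begin{proof}
Two integrations by parts give
\begin{equation}\label{parts}
\int_M|V|^2
+\bigl(B_{\alpha\bar\beta,\beta\bar\mu}-B_{\alpha\bar\beta,\bar\mu\beta}\bigr)
\overline{B_{\alpha\bar\mu}}
-B_{\alpha\bar\beta,\bar\mu}\overline{B_{\alpha\bar\mu,\bar\beta}}=0 .
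\end{equation}
Write $d=\frac12(a-b)$, so that
$B^*=\left(\begin{smallmatrix}d&y\\w&-d\end{smallmatrix}\right)$ and
$|B|^2=2d^2+w^2+y^2$. By \eqref{ricci2}, \eqref{R} and \eqref{rho}, the middle
term of \eqref{parts} is
\[
-2S|B|^2+\rho_{\beta\bar\mu}B_{\alpha\bar\beta}\overline{B_{\alpha\bar\mu}}
=S|B|^2+2x(w^2+d^2)=\tfrac k2|B|^2+x\bigl(d^2+\tfrac32w^2-\tfrac12y^2\bigr).
\]

For $\eta=0$, the trace-free part of \eqref{bianchi2} is
\[
B_{\alpha\bar\beta,\bar\mu}=\tau_\mu B^*_{\alpha\bar\beta}
+\delta_{\alpha\mu}\epsilon_{\gamma\beta}S_{,\gamma}
-\tfrac12\delta_{\alpha\beta}\epsilon_{\gamma\mu}S_{,\gamma}.
\]
On $U$ this says
\[
B_{,\bar1}=\sqrt x\begin{pmatrix}-\frac12\ell_2&\ell_1\\0&\frac12\ell_2\end{pmatrix},
\qquad
B_{,\bar2}=\sqrt x\begin{pmatrix}d-\frac12\ell_1&y\\w-\ell_2&\frac12\ell_1-d\end{pmatrix},
\]
and therefore
\[
B_{\alpha\bar\beta,\bar\mu}\overline{B_{\alpha\bar\mu,\bar\beta}}
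=x\bigl(d^2+y^2+\ell_1d+\ell_2w-\tfrac34\ell_1^2-\tfrac34\ell_2^2\bigr).
\]
On $M\setminus U$ we have $\tau=0$, and the same computation gives
$-\frac34|\partial S|^2$. So \eqref{parts} becomes
\begin{multline}\label{parts2}
\int_M\Bigl(|V|^2+\tfrac k2|B|^2\Bigr)+\tfrac34\int_{M\setminus U}|\partial S|^2\\
+\int_Ux\bigl(\tfrac32w^2-\tfrac32y^2-\ell_1d-\ell_2w
+\tfrac34\ell_1^2+\tfrac34\ell_2^2\bigr)=0 .
\end{multline}

Next, the divergence of the smooth form
$x\,t_\alpha\overline{B_{\alpha\bar\lambda}}$ integrates to zero, which means
\begin{equation}\label{parts3}
\int_Mx\re(t_\alpha\bar V_\alpha)
+\int_Ux\bigl(2d^2+w^2+y^2+\xi d+\zeta w\bigr)=0 .
\end{equation}
Add twice \eqref{parts3} to \eqref{parts2}, and use
$|V|^2+2x\re(t_\alpha\bar V_\alpha)=|V+xt|^2-x^3$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:ineq}}

Form the combination
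\[
10\cdot\eqref{I4}+2\cdot\eqref{I1}+10\cdot\eqref{I2}+7\cdot\eqref{I3}.
\]
The coefficient of $x^3$ is $-10-5+15=0$, and that of $xy^2$ is $5-2-10+7=0$.
What remains is
\begin{multline}\label{master}
10\int_M|V+xt|^2+\tfrac{15}2\int_{M\setminus U}|\partial S|^2+\int_Ux\,(Q_1+Q_2)\\
=-5\int_Mk\bigl(|B|^2+4x^2\bigr),
\end{multline}
where
\begin{align*}
Q_1&=10a^2+10b^2-4ab+4\xi^2+9\xi a-5\xi b
+\tfrac{15}2\ell_1^2-5\ell_1a-2\ell_1b-\tfrac72\ell_1\xi,\\
Q_2&=42w^2+12v^2+30vw+20\zeta^2-20\zeta w-28\zeta v
+\tfrac{15}2\ell_2^2-10\ell_2w-7\ell_2v+\tfrac72\ell_2\zeta .
\end{align*}
In the variables $(a,b,\xi,\ell_1/2)$ and $(w,v,\zeta,\ell_2/2)$, the forms $2Q_1$
and $2Q_2$ have the matrices
\[
\begin{pmatrix}20&-4&9&-10\\-4&20&-5&-4\\9&-5&8&-7\\-10&-4&-7&60\end{pmatrix},
\qquad
\begin{pmatrix}84&30&-20&-20\\30&24&-28&-14\\-20&-28&40&7\\-20&-14&7&60\end{pmatrix}.
\]
The leading principal minors are $20,\,384,\,1312,\,64996$ for the first matrix
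and $84,\,1116,\,2784,\,62788$ for the second. So $Q_1$ and $Q_2$ are positive
definite, and the left hand side of \eqref{master} is non-negative. By
\eqref{norms} this is the asserted inequality.

If $M$ is K\"ahler, then $t=0$ and $B=0$, so equality holds. Conversely, equality
forces $a,b,\xi,\ell_1,w,v,\zeta,\ell_2$ to vanish on $U$. Then \eqref{I3} gives
$y=0$ on $U$, and \eqref{I1} and \eqref{I2} reduce to
\[
\int_Mx^2(k-x)=0=\int_Mx^2(k+x).
\]
Subtracting, we find $\int_Mx^3=0$. Hence $M$ is K\"ahler.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

If $k\geq0$, the integral in Theorem~\ref{thm:ineq} is non-negative. So equality
holds, and $M$ is K\"ahler. A connected K\"ahler surface of pointwise constant
holomorphic sectional curvature has constant $k$. If it is complete and
$k\geq0$, its universal cover is $\C P^2$ or $\C^2$ with a standard metric
\cite[Chapter~IX, \S7]{KN}. Every automorphism of $\C P^2$ has a fixed point, so
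$M=\C P^2$ when $k>0$. When $k=0$, Bieberbach's theorem shows that $M$ is a free
quotient of a flat complex torus by a finite group. Thus it is a torus or a
hyperelliptic surface.\qed

\subsection{Proof of Theorem~\ref{thm:neg}}

Now $\eta=\frac12$ and $k$ is constant. Hence $S=\frac k2-\frac x4$ and
$(\ell_1,\ell_2)=-\frac14(\xi,\zeta)$, and \eqref{C} becomes
\[
C_1=x\bigl(\tfrac52k-\tfrac14x\bigr),\qquad C_2=x\bigl(2k+\tfrac32x\bigr),\qquad
C_3=x\bigl(\tfrac12k-\tfrac14x\bigr).
\]
Equations \eqref{d4} and \eqref{d5} take the form
\begin{gather}
\dv\bigl[a-b+\tfrac38\xi,\ \tfrac18\zeta\bigr]
=\tfrac32y^2+w^2+2vw+\tfrac14(\xi b+\zeta v)+\tfrac12(v^2+z^2+b^2),\label{d4H}\\
\dv\bigl[2a+3b+\tfrac34\xi,\ v-\tfrac14\zeta\bigr]=0.\label{d5H}
\end{gather}

\emph{Proof of \textup{(1)}.} The combination
$40\cdot\eqref{d4H}+\eqref{d5H}+3\cdot\eqref{d1}+3\cdot\eqref{d2}-20\cdot\eqref{d3}$
is
\begin{multline*}
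\dv\bigl[36a-14b+\tfrac{75}4\xi,\ \tfrac{31}4\zeta-22v-6w\bigr]
=34y^2+40b^2+33\xi b+3\xi^2-6\xi a\\
+40w^2+80vw+46v^2+3\zeta^2-6\zeta w-13\zeta v+2kx+\tfrac{19}2x^2 .
\end{multline*}
The form on the left is $O(\sqrt x)$ and its divergence is bounded. So
Lemma~\ref{lem:weight} applies with $s=\frac16$. This exponent removes the term
$\xi a$, and we obtain
\[
\int_Ux^{1/6}\bigl(34y^2+Q_3+Q_4+2kx+\tfrac{19}2x^2\bigr)=0,
\]
where
\begin{align*}
Q_3&=40b^2+\tfrac{92}3\xi b+\tfrac{49}8\xi^2,\\
Q_4&=40(v+w)^2-7\zeta(v+w)+6v^2-\tfrac{29}3\zeta v+\tfrac{103}{24}\zeta^2 .
\end{align*}
Both forms are non-negative, because $(\frac{92}3)^2<980$ and
$\frac{49}{160}+\frac{841}{216}<\frac{103}{24}$. Writing $\langle\cdot\rangle$ for
the mean value over $M$, we conclude that
\[
\langle x^{13/6}\rangle\leq\tfrac4{19}|k|\,\langle x^{7/6}\rangle .
\]
By H\"older's inequality, $\langle x^{13/6}\rangle^{6/13}\leq\frac4{19}|k|$. Hence
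\begin{equation}\label{means}
\langle x\rangle\leq\tfrac4{19}|k|,\qquad
\langle x^2\rangle\leq\tfrac{16}{361}k^2 .
\end{equation}
Since $|A|^2=2x$, this proves (1).

\emph{Proof of \textup{(2)}.} By Chern--Weil theory, $c_1$ is represented by
$\frac i{2\pi}\tr\Omega$, and $c_1^2-4c_2$ by
$-\frac1{2\pi^2}\tr(\Omega^0\wedge\Omega^0)$. From \eqref{Omega} and
\eqref{Rframe} we get
\begin{align*}
4\pi^2c_1^2&=\int_M2\det\rho+2|\kappa|^2
=\int_M\tfrac92k^2+\tfrac32kx-\tfrac38x^2+2|\kappa|^2,\\
4\pi^2(c_1^2-4c_2)&=\int_M4|B|^2-6S^2+\tfrac12x^2
=\int_M4|B|^2-\tfrac32k^2+\tfrac32kx+\tfrac18x^2 .
\end{align*}
As $c_1^2=2\chi+3\sigma$ and $c_2=\chi$, we have
$5c_1^2+11(c_1^2-4c_2)=12(4\sigma-\chi)$. Therefore \eqref{means} gives
\[
48\pi^2(4\sigma-\chi)\geq\int_M6k^2+24kx-\tfrac12x^2
\geq\Bigl(6-\frac{96}{19}-\frac8{361}\Bigr)k^2\operatorname{Vol}(M)>0 .
\]

\emph{Proof of \textup{(3)}.} Since $s_g=6k-3x$, the function $x$ is constant.
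Suppose that $x>0$. Then $U=M$ and $\xi=\zeta=0$, and
$2\cdot\eqref{d4H}-\eqref{d3}$ exhibits
\[
2y^2+2b^2+2(v+w)^2+x\bigl(\tfrac14x-\tfrac12k\bigr)
\]
as a divergence on $M$. This function is positive, which is a contradiction. So
$x=0$.\qed

\subsection{Further discussion}

For $H^g=k$, Lemma~\ref{lem:R} gives
\[
s_g=6k-3|A|^2,\qquad 2\pi\,c_1\cdot[F]=\int_M3k-\tfrac12|A|^2 .
\]
In particular, a non-K\"ahler metric with $k=0$ would have had $s_g\leq0$ and
$c_1\cdot[F]<0$. So Theorem~\ref{thm:main} proves integrability in a range of
signs that the results of \cite{Sek,LU} do not reach. The following problems
remain open.
\begin{enumerate}
\item Is a closed almost K\"ahler $4$-manifold of constant negative $H^g$ or
$H^\nabla$ K\"ahler? For $k<0$ the right hand side of \eqref{master} is
non-negative, and there is no contradiction. For $H^\nabla$,
Theorem~\ref{thm:neg} shows that a counterexample must have $4\sigma>\chi$ and
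non-constant scalar curvature.
\item Does Theorem~\ref{thm:main} hold in higher dimensions? The Bianchi identity
still leads to an overdetermined system. However, Section~\ref{sec:div} uses
the line field defined by the Nijenhuis tensor, which is special to dimension
four.
\end{enumerate}

\end{document}
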